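\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\stratum}{\Omega\mathcal M_{g,n}(\mu)}
\newcommand{\LMS}{\Xi\overline{\mathcal M}_{g,n}(\mu)}
\newcommand{\oM}{\overline M}
\newcommand{\oZ}{\overline Z}
\newcommand{\oT}{\overline T}
\newcommand{\Ehor}{E^{\mathrm{hor}}}
\newcommand{\relhom}{H_1(X\setminus\underline p,\underline z;\CC)}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Equations of linear subvarieties by a dimension count]{Equations of linear subvarieties of strata\\ by a dimension count}
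\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benirschke, Dozier and Grushevsky proved that, near a boundary point of a linear subvariety $M$ of a stratum of meromorphic differentials, the periods over the vanishing cycles of $M$-cross-related horizontal nodes are proportional. They deduced that every branch of the closure of $M$ in the multi-scale compactification is locally toric. We give a short proof of both statements in full generality. A single dimension count at the given boundary point replaces the induction along chains of divisorial degenerations. Benirschke's theorem that the boundary of $M$ is linear, on which that induction rests, is not used and comes out as a corollary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\stratum$ be the stratum of meromorphic differentials $(X,\omega)$ of genus $g$ with orders $\mu$ at $n$ marked points. Write $\underline p$ for the poles and $\underline z$ for the remaining marked points, which we call zeros. Integration of $\omega$ over $\relhom$ gives local period coordinates on the stratum. A \emph{linear subvariety} is an algebraic subvariety $M\subseteq\stratum$ that in these coordinates is locally a finite union of complex linear subspaces. The best known examples are the closures of $\mathrm{GL}^+(2,\RR)$-orbits in holomorphic strata, by the theorems of Eskin--Mirzakhani~\cite{EM}, Eskin--Mirzakhani--Mohammadi~\cite{EMM} and Filip~\cite{Filip}.

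Let $\oM$ be the closure of $M$ in the moduli space $\LMS$ of multi-scale differentials of~\cite{BCGGM}. Benirschke~\cite{Ben} showed that $\oM$ meets each boundary stratum in a linear subvariety. Starting from this, Benirschke, Dozier and Grushevsky~\cite{BDG} found strong restrictions on the equations of $M$ itself, and determined the local structure of $\oM$. Their results extend Wright's cylinder deformation theorem~\cite{Wright} to meromorphic strata, and underlie the Chern class formulas of Costantini, M\"oller and Schwab~\cite{CMS}. In this paper we derive the main results of~\cite{BDG} directly from the local description of $\LMS$.

\subsection*{Relations among periods over vanishing cycles}
Fix a boundary point $p_0\in\oM$ with enhanced level graph $\Gamma$, a small neighborhood $U$ of $p_0$ in $\LMS$, and a smooth point $p=(X,\omega)$ of $M\cap U$. Let $\oZ$ be the local irreducible component of $\oM$ at $p_0$ that contains $p$, and put $Z:=\oZ\cap M$. A \emph{defining equation} is a class $F\in\relhom$ such that $\int_F\omega$ vanishes on $M$ near $p$.

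Each node $e$ has a vanishing cycle $\lambda_e$, and $F$ \emph{crosses} $e$ if $\ip{F,\lambda_e}\neq0$. Let $\Ehor(F)$ be the set of horizontal nodes that $F$ crosses. Among the non-empty sets $\Ehor(F)$ with $F$ a defining equation, the minimal ones are called \emph{primitive}. Lying in a common primitive set generates an equivalence relation on the horizontal nodes, and equivalent nodes are called \emph{$M$-cross-related}. The following is \cite[Thm.~1.1]{BDG}, together with its refinement \cite[Prop.~3.11(2)]{BDG}.

\begin{thm}[Horizontal vanishing cycles]\label{thm:hor}
If $e,e'$ are $M$-cross-related, then the ratio of $\int_{\lambda_e}\omega$ and $\int_{\lambda_{e'}}\omega$ is constant on $Z$, and $e,e'$ have the same level. More precisely, if $F$ is a defining equation with $\Ehor(F)$ primitive, then the functions $\ip{F,\lambda_e}\int_{\lambda_e}\omega$, for $e\in\Ehor(F)$, are non-zero rational multiples of one another on $Z$.
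\end{thm}

The same argument gives \cite[Thm.~1.2]{BDG}, with its coefficients. Here $\ell(e^+)$ and $\ell(e^-)$ are the levels of the upper and lower ends of $e$, and the positive integers $m_{e,i}$ are recalled in Section~\ref{sec:setup}.

\begin{thm}[Vertical vanishing cycles]\label{thm:ver}
For every defining equation $F$ and every level $i<0$,
\[
\sum_{e:\ \ell(e^+)>i\ge\ell(e^-)} m_{e,i}\,\ip{F,\lambda_e}\int_{\lambda_e}\omega=0\qquad\text{on }Z.
\]
\end{thm}

\subsection*{The local structure of the closure}
In $U$ the boundary is the union of the zero loci of the level parameters $t_i$ and of the plumbing parameters $h_e$ of the horizontal nodes. We prove \cite[Thm.~1.6]{BDG} in the following form.

\begin{thm}[Branches are toric]\label{thm:toric}
There are local coordinates $(y,f,t,w)$ on $U$ centered at $p_0$, with each $w_e$ a unit multiple of $h_e$, in which
\[
\oZ=\Bigl\{f=0,\ \ w\in\prod\nolimits_S\oT_S\Bigr\}.
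\]
Here $S$ runs over the $M$-cross-equivalence classes, and $\oT_S\subseteq\CC^S$ is the closure of a subtorus of $(\CC^*)^S$. Thus $\oZ$ is locally the product of a smooth germ and of toric varieties, possibly non-normal, defined by binomials. The functions $f,w$ and the tori are given explicitly in terms of the defining equations by \eqref{eq:normalized} and \eqref{eq:w}.
\end{thm}

\subsection*{The method, and earlier work}
The only proof of Theorem~\ref{thm:hor} that we know of is the one in~\cite{BDG}. It starts from the main theorem of~\cite{Ben}, whose harder half, proved with log period spaces, says that all solutions of the limiting linear equations lie in $\oM$. This is used to classify the boundary divisors of $M$. The classification is then carried over to generalized strata and iterated, giving a chain of divisorial degenerations ending at $\Gamma$. Finally, one chooses a homology basis adapted to the whole chain and argues by induction along it, lifting relations from the boundary back to $M$.

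None of these steps occurs below. Put $x=(t,h)$. After rescaling, a defining equation reads $f+\rho\cdot\log x=0$, with $f$ and the vector $\rho$ holomorphic. Monodromy confines $\rho$ to a fixed rational subspace $K^\perp$, where $K$ is spanned by the vanishing orders of $x$ along the divisors of the normalization of $\oZ$. The new step is to bound $\dim K$ from below by the codimension of $\{x=0\}$ in $\oZ$. This makes $K^\perp$ so small that $\rho$ is constant for every equation of a reduced echelon basis, and the three theorems follow.

Several ingredients are borrowed, and we include their proofs. The adapted basis, the logarithmic expansion of periods, the use of monodromy, and the easier half of Benirschke's theorem (boundary points satisfy the limiting equations) come from~\cite{Ben}. Counting the equations that are lost at the boundary, and exponentiating them to obtain binomials, are ideas of~\cite{BDG}. The lower bound for $\dim K$ is an analytic form of a standard inequality of logarithmic geometry; compare Kato~\cite[\S2]{Kato}. We do not revisit the applications in~\cite{BDG} to Hurwitz spaces, cylinder deformations and the minimal stratum.

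\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:setup} states what we use about $\LMS$ and expands the periods near $p_0$. The subvariety $M$ plays no role in this expansion.
\item Section~\ref{sec:count} contains the dimension count and the proofs of Theorems~\ref{thm:hor} and~\ref{thm:ver}.
\item Section~\ref{sec:toric} proves Theorem~\ref{thm:toric} and reads off the structure of the boundary of $M$.
\end{itemize}

\section{Notation and setup}\label{sec:setup}
\subsubsection*{Level graphs}
The graph $\Gamma$ is the dual graph of the stable curve $X_0$ underlying $p_0$. It has levels $0,-1,\dots,-L$ and $H$ horizontal edges. Each vertical edge carries a positive integer $\kappa_e$. For $i<0$ let $a_i$ be the least common multiple of the $\kappa_e$ with $\ell(e^+)>i\ge\ell(e^-)$. Put $m_{e,i}:=a_i/\kappa_e$ for these edges, and $m_{e,i}:=0$ for all others.

\subsubsection*{The neighborhood of a boundary point}
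We work in a small orbifold chart $U$ at $p_0$. The following facts belong to the construction of $\LMS$ in~\cite{BCGGM}; see also the summary in \cite[\S2]{Ben}.
\begin{enumerate}
\item[(M1)] The $L+H$ functions $x=(t_{-1},\dots,t_{-L},(h_e)_{e\text{ horizontal}})$ are part of a coordinate system centered at $p_0$. The boundary is the zero locus of their product, and the boundary stratum through $p_0$ is $D:=\{x=0\}$. Over $U$ there is a family of stable pointed curves, given near the node $e$ by a \emph{neck} $uv=s_e$. Here $s_e=h_e$ if $e$ is horizontal, and $s_e=\prod_it_i^{m_{e,i}}$ if $e$ is vertical.
\item[(M2)] Put $\tau_0:=1$ and $\tau_i:=t_{-1}^{a_{-1}}\cdots t_i^{a_i}$. The relative differential $\omega/\tau_i$ extends holomorphically near the level $i$ components of $X_0$, away from nodes and marked poles. Over $D$ it restricts on these components to a meromorphic differential $\eta_i$. This has the prescribed orders at marked points, order $-1$ at horizontal nodes, order $\kappa_e-1$ at upper and $-\kappa_e-1$ at lower ends of vertical nodes, and no other zeros or poles.
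\item[(M3)] Normalize the level $i$ components, remove the poles of $\eta_i$, and take the first cohomology relative to the marked zeros and the upper ends of vertical nodes. Let $V_i$ be the linear subspace defined by the matching and global residue conditions. The periods of the $\eta_i$ give an open embedding $D\to V_0\times\prod_{i<0}\PP V_i$.
\end{enumerate}
Set $r_e:=\frac1{2\pi\sqrt{-1}}\int_{\lambda_e}\omega$. By (M2), $r_e/\tau_{\ell(e^-)}$ is holomorphic on $U$, and for horizontal $e$ we may assume that it vanishes nowhere.

\subsubsection*{An adapted basis}
Every component of $X_0$ contains a marked zero or the upper end of a vertical node. Otherwise its differential would have no zeros, and a pole at each of its $k$ special points, so that its genus $g'$ would satisfy $2g'-2+k\le0$, against stability. Hence from any component we can \emph{descend} to a marked zero, passing only downwards through vertical necks.

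Let $p=(X,\omega)$ be a point of $U$ off the boundary. We define two kinds of relative cycles on $X$.
\begin{itemize}
\item For horizontal $e$, the path $\delta_e$ runs once through the neck of $e$, with $\ip{\delta_e,\lambda_e}=1$, and descends at both ends. Its \emph{level} is that of $e$.
\item Choose relative cycles $\bar\alpha^{(i)}_k$ on level $i$ whose periods form a basis of $V_i^*$. Descending from those of their endpoints that are nodes gives cycles $\alpha^{(i)}_k$ on $X$, whose \emph{level} is $i$.
\end{itemize}
Of all these cycles, only $\delta_e$ crosses the horizontal node $e$. So in any linear combination $F$ of them, the coefficient of $\delta_e$ is $\ip{F,\lambda_e}$.

\subsubsection*{Periods near the boundary}
For $F\in\relhom$, define a holomorphic map $R(F)\colon U\to\CC^{L+H}$, with entries indexed like those of $x$, by
\begin{equation}\label{eq:R}
R_i(F):=\sum_em_{e,i}\ip{F,\lambda_e}r_e,\qquad R_e(F):=\ip{F,\lambda_e}r_e.
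\end{equation}
Fix a branch of $\log x$ near $p$. Writing a dot for the standard bilinear form, we have $R(F)\cdot\log x=\sum_e\ip{F,\lambda_e}r_e\log s_e$, summed over all nodes. The next lemma is a version of \cite[Prop.~4.8 and Thm.~5.2]{Ben}.

\begin{lm}\label{lm:periods}
The $\delta_e$ and $\alpha_k^{(i)}$ form a basis of $\relhom$. For every class $F$ there is a holomorphic function $\Phi(F)$ on $U$ such that
\[
\int_F\omega=\Phi(F)+R(F)\cdot\log x\qquad\text{near }p.
\]
If $F$ involves only basis elements of level at most $i$, then $\Phi(F)/\tau_i$ and $R(F)/\tau_i$ are holomorphic on $U$, and the following hold on $D$.
\begin{enumerate}
\item[(a)] The vector $R(F)/\tau_i$ is supported on the horizontal nodes of level $i$ that $F$ crosses.
\item[(b)] If there are no such nodes, then $\Phi(F)/\tau_i=\sum_kB_k\int_{\bar\alpha_k^{(i)}}\eta_i$, where $B_k$ is the coefficient of $\alpha_k^{(i)}$ in $F$.
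\end{enumerate}
\end{lm}

\begin{proof}
Integrate $\omega/\tau_i$ over one of our cycles of level at most $i$. By (M2), its pieces outside the necks contribute holomorphic functions on $U$. On a neck $\{uv=s_e,\ |u|,|v|\le2\epsilon\}$ that it traverses, with $u$ on the upper side, expand
\[
\frac\omega{\tau_i}=\Bigl(\frac{r_e}{\tau_i}+\sum_{k\ge1}A_ku^k+\sum_{k\ge1}A'_kv^k\Bigr)\frac{du}u .
\]
The coefficients $A_k$ and $A'_k$ are Cauchy integrals over $|u|=2\epsilon$ and $|v|=2\epsilon$, so they are holomorphic on $U$ and locally uniformly $O((2\epsilon)^{-k})$. The integral from $u=\epsilon$ to $v=\epsilon$ equals
\[
\frac{r_e}{\tau_i}\bigl(\log s_e+\text{const}\bigr)+\sum_{k\ge1}\frac{A_k+A_k'}{k}\bigl((s_e/\epsilon)^k-\epsilon^k\bigr).
\]
Adding the pieces gives the expansion and the divisibility by $\tau_i$.

Over $D$ the form $\omega/\tau_i$ vanishes on all levels below $i$. So if $\ell(e^-)<i$, then $r_e/\tau_i$ and the $A'_k$ vanish on $D$. This gives (a). Such a neck then contributes $-\sum A_k\epsilon^k/k$ to $\Phi/\tau_i$ on $D$. This is the integral of $\eta_i$ from $u=\epsilon$ to the node if $\ell(e^+)=i$, and is zero otherwise, which gives (b).

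By (M1) and (M3), the number of our cycles is $H+\sum\dim V_i=\dim U$, the dimension of $\relhom$. A linear relation among them has $R=0$, hence $\Phi=0$, and it involves no $\delta_e$. By (b), applied at the highest level that occurs, and by (M3), it involves no $\alpha_k^{(i)}$ either.
\end{proof}

\section{Logarithmic terms of linear equations}\label{sec:count}
\subsection{Logarithms on an analytic space}
We use two standard facts from~\cite{GR}. A normal complex space is smooth in codimension one, and a meromorphic function on it that has order zero along every prime divisor is a unit. The fiber of a holomorphic map $Y\to W$ through a point $y$ has dimension at least $\dim_yY-\dim W$.

\begin{lm}\label{lm:log}
Let $Y$ be a reduced irreducible complex space. Let $x_1,\dots,x_\nu$ be holomorphic functions on $Y$ that have a common zero, none of them identically zero, and let $Y^\circ$ be the set of smooth points where $\prod x_j\ne0$. There is a subspace $K\subseteq\CC^\nu$, defined over $\QQ$, such that
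\begin{equation}\label{eq:rank}
\dim K\ge\dim Y-\dim\{x=0\},
\end{equation}
and with the following property. If $f\colon Y\to\CC$ and $\rho\colon Y\to\CC^\nu$ are holomorphic, and $f+\rho\cdot\log x=0$ on a non-empty open subset of $Y^\circ$ for some branch of $\log x$, then
\begin{enumerate}
\item $\rho$ takes values in $K^\perp$;
\item $f$ vanishes wherever $\rho$ does.
\end{enumerate}
\end{lm}

\begin{proof}
Normalization is finite and surjective, so we may assume that $Y$ is normal. Let $K$ be the span of the integer vectors $\ord_Cx=(\ord_Cx_j)_j$, for $C$ a prime divisor of $Y$.

Since $Y^\circ$ is a connected manifold, the identity $f+\rho\cdot\log x=0$ continues along paths to every point of it. A small loop around a general point of $C$ adds $2\pi\sqrt{-1}\ord_Cx$ to $\log x$. Hence $\rho\cdot\ord_Cx=0$, which proves (1).

After renumbering the $x_j$, the space $K^\perp$ has a basis of integer vectors $\beta_1,\dots,\beta_s$ whose first $s$ coordinates form $d$ times the identity matrix, for some $d\geq1$. The monomials $x^{\beta_k}$ have order zero along every $C$, so they are units. On a small connected neighborhood of any given $y\in Y$ we can therefore write $x^{\beta_k}=\exp(d\theta_k)$, with $\theta_k$ holomorphic.

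By (1) we have $\rho=\sum_{k\le s}\rho_k\beta_k/d$. So for a suitable choice of the $\theta_k$, the identity becomes $f+\sum_{k\le s}\rho_k\theta_k=0$. This holds on an open subset of the neighborhood, hence on all of it, and evaluating at $y$ proves (2).

Finally, let $y$ be a common zero of the $x_j$. Put $x'_j:=e^{-\theta_j}x_j$ for $j\le s$ and $x'_j:=x_j$ for $j>s$. Then $x'$ maps a neighborhood of $y$ into the closure in $\CC^\nu$ of the group $\{\xi\in(\CC^*)^\nu:\xi^{\beta_1}=\dots=\xi^{\beta_s}=1\}$, which has dimension $\nu-s=\dim K$. The fiber of $x'$ through $y$ is $\{x=0\}$, so \eqref{eq:rank} follows.
\end{proof}

\subsection{The dimension count}
Since $M$ is algebraic, $\oM\cap U$ is analytic. As in~\cite{BDG}, $U$ is chosen so that the irreducible components of $\oM\cap U$ are its local irreducible components at $p_0$. Thus $\oZ$ is an irreducible analytic subset of $U$ containing $p_0$ and $p$. If the space of defining equations has dimension $m$, then $\dim\oZ=\dim U-m$.

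Order the basis of Lemma~\ref{lm:periods} by decreasing level, with the $\delta$'s before the $\alpha$'s in each level. Let $F_1,\dots,F_m$ be the basis of defining equations in reduced row echelon form. Renumber it so that $F_1,\dots,F_c$ have pivots $\delta_{e_1},\dots,\delta_{e_c}$ and the remaining pivots are $\alpha$'s. Let $i_l$ be the level of the pivot of $F_l$, and set
\begin{equation}\label{eq:normalized}
(f_l,\rho_l):=
\begin{cases}
\bigl(\Phi(F_l),R(F_l)\bigr)/r_{e_l}&\text{if }l\le c,\\
\bigl(\Phi(F_l),R(F_l)\bigr)/\tau_{i_l}&\text{if }l>c.
\end{cases}
\end{equation}
By Lemma~\ref{lm:periods} these are holomorphic on $U$, and
\begin{equation}\label{eq:logeq}
f_l+\rho_l\cdot\log x=0\qquad\text{on $Z$ near $p$.}
\end{equation}
Let $\pi\colon\CC^{L+H}\to\CC^c$ be the projection to the entries $e_1,\dots,e_c$. Because the echelon form is reduced, $\pi(\rho_l)$ is identically the $l$-th standard basis vector if $l\le c$, and identically zero if $l>c$.

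\begin{prop}[The logarithmic terms are constant]\label{prop:const}
For $l>c$ we have $\rho_l=0$ on $\oZ$. For $l\le c$ the restriction of $\rho_l$ to $\oZ$ is a constant rational vector $q_l$, supported on horizontal nodes of level $i_l$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lm:log} to $Y=\oZ$, to $x=(t,h)$, and to the identities \eqref{eq:logeq}.

Let $l>c$. By our ordering, $F_l$ crosses no horizontal node of level $i_l$. So $\rho_l=0$ on $D$ by Lemma~\ref{lm:periods}(a), and then $f_l=0$ on $\oZ\cap D$ by Lemma~\ref{lm:log}(2). By Lemma~\ref{lm:periods}(b), $f_l|_D$ is a linear form on $V_{i_l}$ evaluated on $\eta_{i_l}$. The forms belonging to one level are independent, having distinct pivots. By (M3), the functions $f_{c+1},\dots,f_m$ on $D$ therefore have independent differentials along their common zero locus. Hence
\[
\dim(\oZ\cap D)\le\dim D-(m-c)=\dim\oZ-(L+H-c).
\]
Now \eqref{eq:rank} gives $\dim K\ge L+H-c$, that is, $\dim K^\perp\le c$.

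By Lemma~\ref{lm:log}(1), $K^\perp$ contains $\rho_l(b)$ for all $l$ and all $b\in\oZ$. So $\pi\colon K^\perp\to\CC^c$ is surjective. It is thus an isomorphism, and it is defined over $\QQ$. Consequently $\rho_l(b)$ is determined by $\pi(\rho_l(b))$: it is independent of $b$, rational, and zero if $l>c$. To find its support, take $b=p_0$ in Lemma~\ref{lm:periods}(a).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:hor} and~\ref{thm:ver}}
Let $Q\subseteq\CC^H\subseteq\CC^{L+H}$ be the span of $q_1,\dots,q_c$. For a defining equation $F=\sum_lC_lF_l$, Proposition~\ref{prop:const} says that
\begin{equation}\label{eq:RQ}
R(F)=\sum_{l\le c}C_l\,r_{e_l}\,q_l\qquad\text{on }\oZ.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ver}]
The $q_l$ are supported on horizontal nodes, so the entries $R_i(F)$ in \eqref{eq:R} vanish on $\oZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hor}]
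At a point $b\in Z$ we have $r_e(b)\neq0$ for all horizontal $e$. So by \eqref{eq:RQ} the map $F\mapsto R(F)(b)$ sends the defining equations onto $Q$, and $R(F)(b)$ has support $\Ehor(F)$. The primitive sets are therefore the minimal supports of non-zero vectors of $Q$.

Let $\Ehor(F)$ be primitive. The vectors of $Q$ supported in $\Ehor(F)$ form a line, since two independent ones would have a non-zero combination with smaller support. This line is defined over $\QQ$, and it contains $R(F)(b)=(\ip{F,\lambda_e}r_e(b))_e$ for every $b\in Z$. This proves the second assertion. By transitivity, $r_e/r_{e'}$ is a non-zero constant on $Z$ whenever $e,e'$ are $M$-cross-related. If $e$ were at a lower level than $e'$, this ratio would tend to zero at $p_0$, so the levels agree.
\end{proof}

We also recover the decomposition theorem \cite[Thm.~1.4]{BDG}. The \emph{top level} of a class is the least $i$ such that it can be represented by paths in levels at most $i$.

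\begin{cor}\label{cor:decomp}
Every defining equation $F$ is a sum $P_1+\dots+P_k+G$ of defining equations, where $\Ehor(G)=\emptyset$, and each $\Ehor(P_j)$ is a primitive subset of $\Ehor(F)$ lying at the top level of $P_j$.
\end{cor}

\begin{proof}
By induction on the size of the support, $R(F)(p)$ is a sum of vectors $v_j\in Q$ whose supports are minimal and contained in $\Ehor(F)$. By Theorem~\ref{thm:hor}, $v_j$ is supported at a single level $i$, so it is a combination of the $q_l$ with $i_l=i$. By \eqref{eq:RQ}, $v_j=R(P_j)(p)$ for a combination $P_j$ of the corresponding $F_l$. This class is represented in levels at most $i$ and crosses a node of level $i$, so its top level is $i$. Put $G:=F-\sum P_j$.
\end{proof}

\section{Equations of the closure in plumbing coordinates}\label{sec:toric}
\subsection{Binomial equations}
It remains to exponentiate \eqref{eq:logeq}. Let $Q^\perp$ be the orthogonal complement of $Q$ in $\CC^H$, and put
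\begin{equation}\label{eq:w}
w_e:=\begin{cases}\exp(f_l)\,h_e&\text{if }e=e_l,\ l\le c,\\ h_e&\text{otherwise,}\end{cases}
\qquad T:=\exp(Q^\perp)\subseteq(\CC^*)^H.
\end{equation}
As $Q$ is rational, $T$ is a subtorus of dimension $H-c$. Its closure $\oT\subseteq\CC^H$ is the affine toric variety defined by the binomials $w^{\beta}-w^{\beta'}$, where $\beta,\beta'\in\ZZ_{\ge0}^H$ and $\beta-\beta'\in Q$; see \cite[\S1.1]{CLS}.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Put $f:=(f_{c+1},\dots,f_m)$. By Proposition~\ref{prop:const}, the equations \eqref{eq:logeq} read $f=0$ and $q_l\cdot\log w=0$ for $l\le c$. So a neighborhood of $p$ in $Z$, and by irreducibility all of $\oZ$, is contained in
\[
W:=\{f=0,\ w\in\oT\}.
\]
In particular $0=w(p_0)\in\oT$. We saw in the proof of Proposition~\ref{prop:const} that the components of $f|_D$ have independent differentials at $p_0$. Hence $(f,t,w)$ extends to a coordinate system $(y,f,t,w)$ there, in which $W$ is the product of a smooth germ and $(\oT,0)$. Its dimension is $\dim U-(m-c)-c=\dim\oZ$.

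The germ $(\oT,0)$ is irreducible. Indeed, for any polydisk $\Delta$ centered at $0$, the manifold $T\cap\Delta$ is open and dense in $\oT\cap\Delta$, and it is connected, being the image of a convex subset of $Q^\perp$ under $\exp$. So $W$ is irreducible at $p_0$, and $\oZ=W$ near $p_0$.

Finally, a vector of $Q$ supported in the support of $q_l$ has zero entries at all $e_k$ with $k\ne l$, so it is a multiple of $q_l$. The support of $q_l$ is therefore primitive, and lies in one $M$-cross-equivalence class. Thus $Q=\bigoplus_S(Q\cap\CC^S)$, and accordingly $\oT=\prod_S\oT_S$.
\end{proof}

\subsection{Application: the boundary of a linear subvariety}
The local model contains the main theorem of~\cite{Ben}, as well as \cite[Thms.~1.7 and~1.5]{BDG}, in this order.

\begin{cor}\label{cor:boundary}
In the setting above:
\begin{enumerate}
\item Near $p_0$, the set $\oZ\cap D$ is defined in $D$ by the levelwise linear equations $f_{c+1}=\dots=f_m=0$.
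\item Any set of level transitions and $M$-cross-equivalence classes can be smoothed within $\oZ$, while the others are kept.
\item Let $p_0$ be a general point of an irreducible component of $\oM\setminus M$. Then either $L=1$ and $H=0$, or else $L=0$ and every pair of distinct nodes equals $\Ehor(F)$ for some defining equation $F$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), set $t=w=0$ in Theorem~\ref{thm:toric}. For (2), note that the $t_i$ are unconstrained, and that each $\oT_S$ contains $0$ as well as points of $T_S$ arbitrarily close to $0$.

In (3) the boundary of $\oZ$, which has codimension one, lies in $D$ near $p_0$. Hence $L+\dim T=1$. Since $0\in\oT$, no $w_e$ is constant on $T$. So either $L=1$ and $H=0$, or $L=0$ and $Q^\perp$ is spanned by one vector with no zero entries. In the second case $Q$ contains a vector with any prescribed two-element support.
\end{proof}

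\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[Ben]{Ben}
F.~Benirschke, \emph{The boundary of linear subvarieties}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:2007.02502.

\bibitem[BDG]{BDG}
F.~Benirschke, B.~Dozier, and S.~Grushevsky, \emph{Equations of linear subvarieties of strata of differentials}, Geom. Topol. \textbf{26} (2022); arXiv:2011.11664, whose numbering we follow.

\bibitem[CMS]{CMS}
M.~Costantini, M.~M\"oller, and J.~Schwab, \emph{Chern classes of linear submanifolds with application to spaces of $k$-differentials and ball quotients}, arXiv:2303.17929.

\bibitem[CLS]{CLS}
D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[EM]{EM}
A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\RR)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018).

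\bibitem[EMM]{EMM}
A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\RR)$ action on moduli space}, Ann. of Math. \textbf{182} (2015).

\bibitem[Fil]{Filip}
S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. \textbf{183} (2016).

\bibitem[GR]{GR}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Grundlehren Math. Wiss. 265, Springer, 1984.

\bibitem[Kat]{Kato}
K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994).

\bibitem[Wri]{Wright}
A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. \textbf{19} (2015); arXiv:1302.4108.

\end{thebibliography}
\end{document}
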